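\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\on}{\operatorname}
\newcommand{\Ran}{\on{Ran}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\D}{\on{D}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\dr}{{\mathrm{dR}}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\oh}{\mathscr{O}}
\newcommand{\mc}{\mathscr}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\BA}{\mathbb{A}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\fset}{\on{fSet}}
\newcommand{\surj}{\on{fSet}^{\mathrm{surj}}_{\mathrm{n.e.}}}
\DeclareMathOperator*{\colim}{colim}
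\DeclareMathOperator*{\holim}{holim}

\title[Perfect complexes on the Ran space]{Canonical connections, perfect complexes, and Artin--Schreier covers of the Ran space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a scheme of finite type over a field $k$. We show that $\Ran(X)$ and its de Rham prestack have the same unbounded derived category of quasicoherent sheaves. Suppose that $X$ is geometrically connected. If $k$ has characteristic zero or $X$ is proper, we show that every perfect complex on $S\times\Ran(X)$ is pulled back from $S$, for an arbitrary $k$-scheme $S$. In characteristic $p$, the corresponding statement for line bundles holds for all reduced $S$, and it holds for all $S$ exactly when $X$ has no dominant map to $\BA^1$. These results extend two theorems of Tao, and correct one of them in positive characteristic.
\end{abstract}

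\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Ran space}

For a $k$-scheme $X$, the prestack $\Ran(X)$ of Beilinson and Drinfeld assigns to a test scheme $T$ the set of nonempty finite subsets of $X(T)$. Union of subsets is an idempotent operation on it. For connected $X$, this operation forces the de Rham and $\ell$-adic homology of $\Ran(X)$ to be those of a point; see \cite[3.4.1, 4.3.3]{bd}, \cite[Sect.~6]{g} and \cite[Thm.~2.4.5]{gl}.

Tao \cite{t} studied the quasicoherent side of this phenomenon, for smooth $X$. He proved that flat quasicoherent sheaves on $\Ran(X)$ carry a unique $\mc D$-module structure. Under the hypothesis
\begin{itemize}
\item[(C)] $X_{\ol k}$ is open in a smooth proper connected variety,
\end{itemize}
he proved that line bundles on $\Ran(X)$ are trivial. His second main theorem is the relative statement, under (C), for line bundles on $S\times \Ran(X)$ with $S$ locally Noetherian. These are the strongest earlier statements of this kind that we know of.

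\subsection{Main results}

Write $\D(-)$ for the unbounded derived category of quasicoherent sheaves. Let $X$ be a $k$-scheme of finite type, not necessarily smooth, reduced or separated.
\begin{enumerate}[label=\textbf{(\arabic*)}]
\item Pullback $\D(\Ran(X)_\dr)\to \D(\Ran(X))$ is an equivalence. (Theorem~\ref{sec-dr})
\item Let $X$ be geometrically connected, and assume that $\on{char}k=0$ or that $X$ is proper. For every $k$-scheme $S$, pullback $\on{Perf}(S)\to\on{Perf}(S\times\Ran(X))$ is an equivalence. In particular, vector bundles of every rank on $S\times \Ran(X)$ come from $S$. (Theorem~\ref{sec-rel})
\item Let $X$ be geometrically connected, and assume that $\on{char}k=p>0$. Pullback $\mathbf{Pic}(S)\to\mathbf{Pic}(S\times\Ran(X))$ is an equivalence for every reduced $S$. It is an equivalence for every $S$ if and only if there is no dominant morphism $X\to\BA^1_k$. (Theorem~\ref{sec-p})
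\end{enumerate}
Together, \textbf{(2)} and \textbf{(3)} determine exactly which $X$ have the property that line bundles on $S\times\Ran(X)$ are equivalent to line bundles on $S$ for all $S$. Geometric connectedness is necessary, as one sees from locally constant functions.

\subsubsection{Discussion of \textbf{(1)}}
Beilinson and Drinfeld constructed a connection on a factorization algebra using its unit \cite[Prop.~3.4.7]{bd}. Tao dispensed with the unit and the factorization structure, for flat sheaves and smooth $X$. Point \textbf{(1)} removes both of his hypotheses. In particular, it covers the sheaves of \cite{bd}, which are flat only along the diagonals (cf.\ \cite[3.2.5]{t}). The skyscraper example of \cite[1.2.1]{t} is compatible only with underived pullbacks, so it is not an object of $\D(\Ran(X))$.

We follow Tao in filtering an infinitesimal Ran space by polynomial functors. We then globalize by exhibiting $\Ran(X)$ as a retract of a Ran space of infinitesimal clusters.

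\subsubsection{Discussion of \textbf{(2)}}
Tao's treatment of line bundles uses the Theorem of the Cube, which is not available in higher rank. Over $\BC$, a vector bundle on $\Ran(X)$ has a connection, and its monodromy is trivial for topological reasons. The issue is to exclude irregular singularities when $X$ is not proper. We show that the reductions of the connection modulo primes have zero $p$-curvature, and apply a theorem of Katz. By Tannaka duality, \textbf{(2)} extends to $G$-torsors and to maps into algebraic stacks (Corollary~\ref{stacks}).

\subsubsection{Discussion of \textbf{(3)}}
In characteristic $p$, Artin--Schreier covers of $\BA^1_{\BF_p}$ extend to its Ran space. Thus $\Ran(\BA^1)$ is not simply connected, and $\mathrm H^1(\Ran(\BA^1),\oh)\ne0$. It follows that the relative theorem \cite[Thm.~6]{t} is false as stated in characteristic $p$: a counterexample is $X=\BA^1$ and $S=\Spec k[\epsilon]/(\epsilon^2)$. The step that fails is \cite[Lem.~6.3.2]{t}, which deduces the vanishing of $\mathrm H^1(\Ran(X),\oh)$ from the K\"unneth formula. That formula holds on each $X^I\times X^J$, but tensor products do not commute with the limit over $I$. None of the results that we quote from \cite{t} depends on this lemma.

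One case is left open. In characteristic $p$, if $X$ is not proper and has no dominant map to $\BA^1$, we do not know whether vector bundles of rank $\ge2$ on $\Ran(X)$ are trivial.

\subsection{Overview of the paper}

Section~\ref{sec-poly} contains two cancellation lemmas. Section~\ref{sec-dr} proves \textbf{(1)}. Section~\ref{sec-field} treats vector bundles over an algebraically closed field, and Section~\ref{sec-rel} passes to an arbitrary base, proving \textbf{(2)}. Section~\ref{sec-p} proves \textbf{(3)}.

\subsection{Notations}

\subsubsection{General notations}
A prestack is a presheaf of $\infty$-groupoids on affine $k$-schemes of finite type. Its de Rham prestack is $\mc Y_\dr(T)=\mc Y(T_\red)$. Unadorned products and tensor products are over $k$. Operations on complexes are derived, and derived categories are stable $\infty$-categories.

For an arbitrary affine $k$-scheme $S=\Spec B$, put
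\[
\D(S\times\mc Y)=\lim_{T\to\mc Y}\D(B\otimes\oh(T)).
\]
This is the category of $B$-modules in $\D(\mc Y)$, and it turns colimits in $\mc Y$ into limits. For general $S$ it is defined by Zariski descent. An object is flat, a vector bundle, perfect, or pseudo-coherent if its value on every $T$ is so. It is \emph{constant} if it lies in the essential image of $\pi^*$, where $\pi$ is the projection to $S$. If all cohomology modules of an object are flat, then its cohomology sheaves and truncations commute with base change, so they are again objects of $\D(S\times \mc Y)$.

\subsubsection{Specialized notations}
Let $\fset_*$ be the category of pointed finite sets, and $\surj$ that of nonempty finite sets and surjections. Put $[n]=\{1,\dots,n\}$. For a functor $P$ on $\fset_*$, we abbreviate $P(\{*\}\sqcup I)$ to $P(I)$. Limits over $I$ are taken over $\surj$, and colimits over its opposite.

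For any presheaf of sets $Y$, let $\Ran(Y)(T)$ be the set of nonempty finite subsets of $Y(T)$. Then $\Ran(Y)=\colim_I Y^I$ in prestacks, by the pointwise argument of \cite[3.1.2]{t}, and $\Ran(Y)_\dr=\Ran(Y_\dr)$. We write $F_I$ for the restriction of $F\in\D(\Ran(Y))$ to $Y^I$, and $\Delta_\xi:Y^J\to Y^I$ for the diagonal attached to a surjection $\xi:I\to J$. Any map $Y\to\Ran(X)$ extends to $\Ran(Y)\to\Ran(X)$ by taking unions. References to \cite{t} are to the arXiv version.

\section{Cancellation on finite sets}\label{sec-poly}

\subsection{Polynomial functors}

Let $A$ be a commutative ring. A functor $P:\fset_*\to A\text{-mod}$ is \emph{polynomial of degree $\le n$} if each $P(I)$ is generated by the images of the $P(J)$ with $J\subset I$ and $|J|\le n$. This agrees with the definition in \cite[2.2.3, 2.2.4]{t}. Such functors are closed under filtered colimits, and under subquotients and extensions \cite[2.2.7]{t}.

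\subsubsection{}\label{vanish}
The following is a form of Tao's vanishing theorem \cite[2.3.3]{t} with no boundedness hypothesis.

\begin{lem}
If $P$ is polynomial and $P(\emptyset)=0$, then $\holim_I\,(V\otimes_AP(I))=0$ for every $V\in\D(A)$. In particular, $\lim^i_IP(I)=0$ for all $i$.
\end{lem}
\begin{proof}
Fix $i$. Using smash products, define a functor on $\fset_*$ by
\[
H(K)=\mathrm H^i\big(\holim_I\,(V\otimes_AP(K\times I))\big).
\]
We have $H(\emptyset)=0$, and we must show that $H([1])=0$.

Choose an odd $N$ larger than the degree of $P$. For $K\subset[N]$, let $f_K:\{*\}\sqcup[N]\to\{*\}\sqcup[1]$ be the map with $f_K^{-1}(1)=K$. The module $P([N]\times I)$ is generated by elements coming from subsets which miss some block $\{j\}\times I$. On such an element, $f_K$ and $f_{K\cup\{j\}}$ have the same effect. So the alternating sum of the maps $P([N]\times I)\to P(I)$ induced by the $f_K$ is zero. By additivity,
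\begin{equation}\label{alt}
\sum_{K\subset[N]}(-1)^{|K|}H(f_K)=0.
\end{equation}

Let $a_1\in H([1])$. Restricting the limit along the endofunctor $I\mapsto[m]\times I$ gives elements $a_m\in H([m])$. A surjection $[m]\to[l]$ defines a natural transformation of these endofunctors, so it carries $a_m$ to $a_l$.

Apply \eqref{alt} to $a_N$. If $\emptyset\ne K\ne[N]$, then $f_K$ is a surjection $[N]\to[2]$ followed by the map $1\mapsto1$, $2\mapsto*$. Hence $H(f_K)a_N$ does not depend on such $K$. Since $N$ is odd, these terms cancel in complementary pairs. The term $K=\emptyset$ factors through $H(\emptyset)=0$. The remaining term is $-a_1$, so $a_1=0$.
\end{proof}

\subsection{Three points}\label{three}
The next lemma is the usual cancellation argument for the Ran space (cf.\ \cite[Sect.~6]{g}), in a form which involves only finitely many sets.

\begin{lem}
Let $\rho_m:\Gamma^m\to G$, for $m=1,2,3$, be group homomorphisms such that $\rho_m\circ\Delta_\xi=\rho_l$ for every surjection $\xi:[m]\to[l]$. Then all $\rho_m$ are trivial.
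\end{lem}
\begin{proof}
We have $\rho_3(g,1,1)=\rho_2(g,1)=\rho_3(g,g,1)$, so $\rho_3(1,g,1)=1$. By symmetry $\rho_3$ is trivial, and hence so are $\rho_1$ and $\rho_2$.
\end{proof}

\section{Canonical connection on complexes over $\Ran(X)$}\label{sec-dr}

\begin{thm}
Let $X$ be locally of finite type over $k$, and let $S$ be any $k$-scheme. Then pullback
\[
\D(S\times\Ran(X)_\dr)\to\D(S\times\Ran(X))
\]
is an equivalence. It identifies the flat objects, and the vector bundles, on the two sides.
\end{thm}

\subsection{Relative infinitesimal Ran spaces}

For a map $Z\to Y$ of presheaves of sets, let $\Ran(Z/Y)\subset\Ran(Z)$ consist of the subsets contained in a single fiber. It maps to $Y$, its formation commutes with base change in $Y$, and it is the colimit of the fiber powers $Z^{I/Y}$.

In this subsection, $T=\Spec A$ and $U$ are affine schemes of finite type, and $a:T_\red\to U$ is a morphism. Let $Z=T\times_{U_\dr}U$. This is the formal completion of $T\times U$ along the graph of $a$. Put $C_I=A\otimes\oh(U)^{\otimes I}$.

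\subsubsection{}\label{section-case}
\begin{lem}
If $a$ extends to $T$, then $\D(T)\to\D(\Ran(Z/T))$ is an equivalence.
\end{lem}
\begin{proof}
Choose an extension. It makes $I\mapsto C_I$ a functor from $\fset_*$ to augmented $A$-algebras. Let $J_I$ be the augmentation ideal. Then
\[
\Ran(Z/T)=\colim_d R_d,\qquad R_d=\colim_I\Spec(C_I/J_I^{d+1}),
\]
so it suffices to treat each $\pi:R_d\to T$. Let $\sigma:T\to R_d$ be the section given by the augmentation.

Put $P_j(I)=J_I^j/J_I^{j+1}$. This $A$-module is generated by products of $j$ elements, each of which involves one index of $I$. So $P_j$ is polynomial, and $P_j(\emptyset)=0$ for $j\ge1$.

Let $F\in\D(R_d)$. The diagram $I\mapsto F_I\otimes_{C_I/J_I^{d+1}}A$ has invertible transition maps. Since $\surj$ has a terminal object, this diagram is constant with value $\sigma^*F$. Tensoring with the $J_I$-adic filtration therefore gives a finite filtration of the diagram $I\mapsto F_I$, with graded pieces
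\[
\sigma^*F\otimes_AP_j(I),\qquad 0\le j\le d.
\]
Thus $\sigma^*$ is conservative. By Lemma~\ref{vanish}, the map $\pi_*F=\holim_IF_I\to\sigma^*F$ is an isomorphism. It follows that the unit of $(\pi^*,\pi_*)$ is an isomorphism, and that the counit becomes one after applying $\sigma^*$.
\end{proof}

\subsubsection{}\label{no-section}
When $U$ is singular, $a$ need not extend to $T$.

\begin{lem}
The functor $\D(T)\to\D(\Ran(Z/T))$ is an equivalence for every $a$.
\end{lem}
\begin{proof}
We use the agreement of classical and derived formal completions \cite[Props.~2.1.2, 2.1.4]{hlp}. Let $C$ be a Noetherian ring, let $J=(f_1,\dots,f_r)$, and let $K_n$ be the Koszul algebra on $f_1^n,\dots,f_r^n$. Then $\colim_d\Spec(C/J^d)\simeq\colim_n\Spec K_n$ as derived prestacks. Hence $\lim_d\D(C/J^d)\simeq\lim_n\D(K_n)$.

Let $\mf n\subset A$ be the nilradical. Put $A_0=A/\mf n$ and $Z_0=Z\times_TT_\red$. The prestack $Z^{I/T}$ is a formal completion of $\Spec C_I$. Since $C_I$ is flat over $A$, its Koszul algebras base change to those of $C_I\otimes_AA_0$. So the natural functor from $A_0$-modules in $\D(Z^{I/T})$ to $\D(Z_0^{I/T_\red})$ is an equivalence. Taking the limit over $I$ and applying Lemma~\ref{section-case} to $Z_0$, we find that $\pi^*$ induces an equivalence on $A_0$-modules.

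Both $\pi^*$ and $\pi_*$ commute with forgetting the $A_0$-action. Therefore the unit and counit are isomorphisms on every object which admits an $A_0$-module structure. An arbitrary object $F$, of either category, has a finite filtration with graded pieces $F\otimes_A\mf n^j/\mf n^{j+1}$. These are $A_0$-modules.
\end{proof}

\subsection{Proof of Theorem~\ref{sec-dr}}

Passing to module categories reduces the first assertion to $S=\Spec k$. Let $P=\Ran(X/X_\dr)$. For an affine $T\to X_\dr$, the functor $\D(T)\to\D(T\times_{X_\dr}P)$ is an equivalence. Indeed, this is Zariski local on $T$, so we may assume that $T_\red$ lands in an affine open subset of $X$ and apply Lemma~\ref{no-section}. By taking colimits, the same holds with any prestack in place of $T$.

The map $P^I\to X_\dr^I$ is a composite of base changes of $P\to X_\dr$, so it induces an equivalence on $\D(-)$. Hence so does $\beta:\Ran(P)\to\Ran(X_\dr)$. Now consider
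\[
\Ran(X)\xrightarrow{s}\Ran(P)\xrightarrow{u}\Ran(X),
\]
where $s\{x_1,\dots,x_n\}=\{\{x_1\},\dots,\{x_n\}\}$ and $u$ is union. Let $\alpha:\Ran(X)\to\Ran(X_\dr)$ be the natural map. We have $us=\mathrm{id}$, $\beta s=\alpha$ and $\alpha u=\beta$. So $(\beta^*)^{-1}u^*$ is a two-sided inverse of $\alpha^*$.

Finally, every map $T\to\Ran(X)_\dr$ lifts to $\Ran(X)$ over $T_\red$. A complex whose derived reduction modulo a nilpotent ideal is a flat, respectively finite projective, module is itself such a module. This proves the second assertion.\qed

\subsection{Formal trivializations}\label{formal}

By the theorem, $\D(S\times\Ran(X))$ does not change when $X$ is replaced by $X_\red$.

Suppose that $k$ is algebraically closed and $z\in X^I(k)$. Each infinitesimal neighborhood of $z$ maps to $X^I_\dr$ through the point $z$. So for $F\in\D(\Ran(X))$, with fiber $F_z$ at $z$, we obtain isomorphisms
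\[
F_I\otimes_{\oh}\oh_z/\mf m_z^n\simeq F_z\otimes\oh_z/\mf m_z^n.
\]
We call them the \emph{formal trivialization} at $z$. They are natural in $F$ and $n$, and compatible with pullback along any map $\Ran(Y)\to\Ran(X)$.

\begin{cor}
Let $X$ be geometrically connected and of finite type. In (a) and (b), assume that $k$ is algebraically closed.
\begin{enumerate}[label=(\alph*)]
\item Morphisms of vector bundles on $\Ran(X)$ have constant rank, so these bundles form an abelian category with exact faithful fiber functors. The cohomology sheaves of a pseudo-coherent complex on $\Ran(X)$ are vector bundles.
\item Let $H$ be a vector bundle on $\Spec B\times\Ran(X)$, and let $M$ be a $B$-module. A section of $H\otimes_BM$ which vanishes along $\Spec B\times\{x\}$, for one $x\in X(k)$, is zero.
\item For every $S$, the functor $\pi^*$ is fully faithful on vector bundles. Consequently, constancy of a vector bundle on $S\times\Ran(X)$ is fpqc local on $S$.
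\end{enumerate}
\end{cor}
\begin{proof}
(a) A morphism is constant in the formal trivializations, so its cokernel on the connected scheme $X^I$ has free completed stalks. For a pseudo-coherent complex, the formal trivialization shows that the differentials of the minimal free resolution at $z$ vanish modulo every power of $\mf m_z$. Hence they vanish.

(b) On an affine open $U\subset X^I$, the $\oh(U)$-module $H\otimes_BM$ is a summand of a free module $M^r\otimes\oh(U)$. So the section is given by finitely many functions on $U$. If it vanishes at $z$, then it vanishes to all orders by the formal trivialization, and hence near $z$ by Krull's theorem. Its zero set in $X^I(k)$ is therefore open and closed, and it contains $(x,\dots,x)$.

(c) It suffices to show that $M\to\Gamma(\Ran(X),M\otimes\oh)$ is bijective for every $k$-vector space $M$. Over $\ol k$ this follows from (b). The general case follows because $\Gamma(\Ran(X),M\otimes\oh)\otimes\ol k$ injects into the corresponding space over $\ol k$.
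\end{proof}

\section{Triviality of vector bundles over a field}\label{sec-field}

In this section, $k$ is algebraically closed, $X$ is connected and of finite type, $R=\Ran(X)$, and $x\in X(k)$ is a basepoint.

\begin{thm}
\begin{enumerate}[label=(\roman*)]
\item Every line bundle on $R$ is trivial.
\item If $\on{char}k=0$, every vector bundle on $R$ is trivial.
\item If $X$ is proper, every vector bundle on $R$ is an iterated extension of copies of $\oh$.
\end{enumerate}
\end{thm}

The extensions in (iii) split, by Lemma~\ref{ff} below.

\subsection{Reduction to smooth varieties}

Call a variety \emph{good} if it is a nonempty open subset of a connected smooth projective variety. Products of good varieties are good. By de Jong's theorem \cite[Thm.~4.1]{dj}, every irreducible affine variety receives a proper surjection from a good one.

\subsubsection{}\label{reduce}
The first half of the next proof adapts the topological argument of \cite[3.4.1]{bd}.

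\begin{prop}
Let $E$ be a vector bundle on $R$. Suppose that, for every good $Y$ and every map $Y\to R$, the pullback of $E$ to $\Ran(Y)$ is trivial. Then $E$ is trivial.
\end{prop}
\begin{proof}
We may assume that $X$ is reduced. An \emph{arc} $\gamma$ from $a$ to $b$ in $R(k)$ consists of a good $Y$, a map $Y\to R$, and two points of $Y(k)$ lying over $a$ and $b$. By Corollary~\ref{formal}(c), the trivialization of $E$ on $\Ran(Y)$ is unique up to a constant matrix. So it defines a transport map $h(\gamma):E_a\to E_b$, and transport is compatible with morphisms of good varieties over $R$. A \emph{path} is a composable sequence of arcs. We extend $h$ to paths by composition.

\begin{claim}
If $\gamma$ is a closed path, then $h(\gamma)=1$.
\end{claim}
For $c\in R(k)$, write $\gamma\cup c$ for the image of $\gamma$ under $(-)\cup c:R\to R$. For arcs $\gamma:a\to b$ and $\delta:c\to d$, we have
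\begin{align}
h(\gamma\cup d)\,h(\delta\cup a)&=h(\delta\cup b)\,h(\gamma\cup c),\label{square}\\
h(\gamma)&=h(\gamma\cup b)\,h(\gamma\cup a).\label{diag}
\end{align}
The first identity comes from transport on the product of the two good varieties, mapped to $R$ by union. The second uses in addition the diagonal $Y\to Y\times Y$. Identity \eqref{square} extends to paths by induction on their lengths. So does \eqref{diag}, because for $\gamma_1:a\to b$ and $\gamma_2:b\to c$, identity \eqref{square} gives
\[
h(\gamma_2\cup b)\,h(\gamma_1\cup b)=h(\gamma_1\cup c)\,h(\gamma_2\cup a).
\]
For a closed path at $a$ we get $h(\gamma)=h(\gamma\cup a)^2$. Applied to $\gamma\cup a$, this gives $h(\gamma\cup a)=h(\gamma\cup a)^2$. The claim follows.

For an affine open $U\subset X^I$, choose a proper surjection $\nu:\widetilde U\to U$, where $\widetilde U$ is a disjoint union of good varieties, one mapping onto each irreducible component of $U$. Any two $k$-points of such a component are joined by an arc. Since each $X^I$ is connected, any two points of $R(k)$ are joined by a path. By the claim, each $v\in E_x$ determines a vector $v(a)\in E_a$ for every $a\in R(k)$.

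We show that these vectors form a regular section on $U$. By construction they form a regular section $s$ of $\nu^*E$, which is constant in the formal trivialization at every closed point of $\widetilde U$. For $z\in U(k)$, let $\hat s_z$ be the section of the completion of $E$ at $z$ which is constant with value $v(z)$. Then $s$ and $\hat s_z$ agree in the completion at every closed point of $\nu^{-1}(z)$. Hence they agree on every thickening of that fiber. By the theorem on formal functions, they agree in the completion of $E\otimes_\oh\nu_*\oh$ at $z$.

Since $U$ is reduced, $\oh\to\nu_*\oh$ is injective. The image of $s$ in the coherent sheaf $E\otimes_\oh(\nu_*\oh/\oh)$ vanishes in every completed stalk, so $s\in\Gamma(U,E)$. These sections agree on overlaps and along diagonals, because this can be checked on $k$-points. They define an isomorphism $E_x\otimes\oh\to E$.
\end{proof}

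\subsubsection{Proof of (i)}
Tao proved that line bundles on $\Ran(Y)$ are trivial whenever $Y$ has a rational point and is open in a smooth proper geometrically integral variety \cite[Prop.~5.1.1]{t}. This applies to every good $Y$, so Proposition~\ref{reduce} gives (i).\qed

\subsection{Vanishing of the $p$-curvature}

Assume that $\on{char}k=0$. We use the following two theorems.
\begin{itemize}
\item (Katz \cite[Thm.~13.0]{k}) Let $A\subset\BC$ be a finitely generated ring, and let $C$ be a smooth curve over $A$ with geometrically connected generic fiber. If a vector bundle with connection on $C/A$ has nilpotent $p$-curvature modulo every prime $p$, then its generic fiber has regular singularities.
\item (Deligne \cite[II.4, II.5.9]{d}) An integrable connection on a smooth complex variety is regular if its restriction to every smooth curve is regular. A regular connection with trivial monodromy is trivial.
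\end{itemize}

\subsubsection{}\label{pcurv}
\begin{prop}
Let $Y$ be good. For $m=1,2,3$, let $(E_m,\nabla_m)$ be a vector bundle with integrable connection on $Y^m$. Suppose we are given horizontal isomorphisms $\Delta_\xi^*E_m\simeq E_l$ for all surjections $\xi:[m]\to[l]$, compatible with composition. Then $(E_1,\nabla_1)$ is trivial.
\end{prop}
\begin{proof}
The data are defined over a finitely generated field, and triviality of a connection is insensitive to extension of the ground field. So we may assume $k=\BC$.

Fix $y\in Y(\BC)$. The fibers of the $E_m$ at $(y,\dots,y)$ are compatibly identified with $V=(E_1)_y$. The monodromy representations $\pi_1(Y(\BC),y)^m\to\on{GL}(V)$ satisfy the hypothesis of Lemma~\ref{three}, so they are trivial. It remains to prove that $\nabla_1$ is regular on every smooth curve $C\to Y$.

Pull back the data to the powers of $C$. After shrinking, $C$ is affine and connected and has an \'etale coordinate $t$. Spread everything out over a finitely generated ring $A\subset\BC$, and reduce modulo a prime $p$. The operators $D_{m,i}=\nabla_m(\partial/\partial t_i)$, for $i\in[m]$, commute. Since $(\partial/\partial t_i)^p=0$, the operators $\psi_{m,i}=D_{m,i}^p$ are $\oh$-linear, and $\psi_{1,1}$ is the $p$-curvature of $\nabla_1$. For a surjection $\xi:[m]\to[l]$ and a section $s$ of $E_m$, horizontality says that
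\[
D_{l,j}\,\Delta_\xi^*s=\Delta_\xi^*\sum_{\xi(i)=j}D_{m,i}\,s.
\]
Iterating $p$ times gives
\[
\psi_{l,j}=\sum_{\xi(i)=j}\Delta_\xi^*\psi_{m,i}.
\]
Let $\rho_m:\BZ^m\to\on{End}(E_1/pE_1)$ be the additive map which sends the $i$-th basis vector to the restriction of $\psi_{m,i}$ to the small diagonal. The last formula says that $\rho_m\circ\Delta_\xi=\rho_l$. By Lemma~\ref{three}, $\psi_{1,1}=0$. This holds for every $p$, so Katz's theorem applies.
\end{proof}

\subsubsection{Proof of (ii)}
By Proposition~\ref{reduce}, it suffices to treat a vector bundle $E$ on $\Ran(Y)$ with $Y$ good. Theorem~\ref{sec-dr} equips the $E_I$ with compatible integrable connections. Apply Proposition~\ref{pcurv} to the pullback of $E$ along $\Ran(Y^I)\to\Ran(Y)$. It shows that the connection on $E_I$ is trivial. So, for a fixed $y\in Y(k)$, each vector in $E_y$ extends uniquely to a horizontal section of $E_I$. By uniqueness, these sections are compatible with the diagonals, and they trivialize $E$.\qed

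\subsection{The proper case}

Assume that $X$ is proper. The argument is modeled on the K\"unneth theorem for stratified bundles (cf.\ \cite{gi}).

\subsubsection{}\label{push}
\begin{lem}
Let $H$ be a vector bundle on $R\times R$. There exist a vector bundle $W$ on $R$ and a map $\on{pr}_1^*W\to H$ whose restriction to $\{x\}\times R$ is the evaluation map $\Gamma(R,H|_{\{x\}\times R})\otimes\oh\to H|_{\{x\}\times R}$.
\end{lem}
\begin{proof}
The derived pushforward of $H|_{R\times X^J}$ to $R$ is a perfect complex, since $X^J$ is proper. By Corollary~\ref{formal}(a), its zeroth cohomology sheaf $W_J$ is a vector bundle with fiber $\Gamma(X^J,H|_{\{x\}\times X^J})$ at $x$. Form the finite limits $W_{\le N}=\lim_{|J|\le N}W_J$ in the abelian category of vector bundles on $R$. Objects of this category have finite length, so this tower is Mittag-Leffler.

Let $W'_N\subset W_{\le N}$ be the stable images. The fiber functor at $x$ is exact, so the fibers of the $W'_N$ form a surjective tower with limit $\Gamma(R,H|_{\{x\}\times R})$. This space is finite dimensional by Corollary~\ref{formal}(b). Hence the tower $W_N'$ is eventually constant, with value $W$, say. The compatible maps $W\to W_J$ give the required map by adjunction.
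\end{proof}

\subsubsection{Proof of (iii)}
By (i), it suffices to show that a simple vector bundle $E$ on $R$ has rank one. Let $\mu:R\times R\to R$ be union, put $E^x=\mu^*E|_{\{x\}\times R}$, and choose a simple subbundle $E'\subset E^x$. Lemma~\ref{push}, applied to $\mc{H}om(\on{pr}_2^*E',\mu^*E)$, gives a nonzero $W$ and a map
\[
u:W\boxtimes E'\to\mu^*E.
\]
On $\{x\}\times R$ it is the evaluation map $\Hom(E',E^x)\otimes E'\to E^x$. This is injective, because $E'$ is simple and $\on{End}(E')=k$. Since $u$ has constant rank on each $R\times\{b\}$, it is injective on all fibers.

On the diagonal, $u$ is an injection $W\otimes_\oh E'\to E$. As $E$ is simple, this is an isomorphism and $W$ is simple. Comparing ranks, $u$ is an isomorphism. Its restriction to $R\times\{x\}$ shows that $E^x$ is a direct sum of copies of $W$, so $E'\simeq W$. Thus $E\simeq W\otimes_\oh W$. This bundle has the quotient $\on{Sym}^2W$, so it can be simple only if $W$ has rank one.\qed

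\section{Relative contractibility for perfect complexes}\label{sec-rel}

\begin{thm}
Let $X$ be geometrically connected and of finite type over $k$. Assume that $\on{char}k=0$ or that $X$ is proper. For every $k$-scheme $S$, the functor
\[
\pi^*:\D(S)\to\D(S\times\Ran(X))
\]
is fully faithful. It restricts to equivalences on perfect complexes and on vector bundles. If $S$ is locally Noetherian, it also restricts to an equivalence on pseudo-coherent complexes.
\end{thm}

\subsection{Setup}

We may assume that $S=\Spec B$. Both $\pi^*$ and $\pi_*$ commute with finite extensions of $k$, so we may assume that there is a point $x\in X(k)$. If $E\simeq\pi^*M$, then $M$ is the restriction of $E$ to $S\times\{x\}$, so $M$ inherits the finiteness properties of $E$. It therefore suffices to prove that $\pi^*$ is fully faithful and that the objects in question are constant. The unit and counit can be tested after forgetting the $B$-action.

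Put $\mc X=X_\dr$ if $\on{char}k=0$, and $\mc X=X_\red$ otherwise. By Theorem~\ref{sec-dr}, there is a symmetric monoidal equivalence $\D(S\times\Ran(X))\simeq\D(S\times\Ran(\mc X))$, compatible with $\pi^*$. We use two properties of $\mc X$:
\begin{enumerate}
\item[(P1)] $\oh$ is a compact object of $\D(\mc X^I)$ for every $I$.
\item[(P2)] $\mathrm H^0(\mc X,\oh)=k$.
\end{enumerate}
Both are standard for a reduced connected proper scheme with a rational point.

In characteristic zero, Mayer--Vietoris reduces (P1) to the compactness of $\oh$ on $Z_\dr$, for a closed subscheme $Z\subset\BA^n$. By \cite[Sects.~2.2, 2.4, 2.5, 5.5]{gr}, $\D(Z_\dr)$ is the category of complexes of $\mc D$-modules on $\BA^n$ supported on $Z$. The object $\oh$ corresponds to the local cohomology complex of $\oh_{\BA^n}$ along $Z$. This complex is bounded with holonomic cohomology, hence perfect over the Weyl algebra. For (P2), a function on $Z_\dr$ is a function with zero differential on the formal completion of $\BA^n$ along $Z$. Such a function is locally constant over $\ol k$, and $X_{\ol k}$ is connected.

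\subsection{Cohomology of constant complexes}

\subsubsection{}\label{ff}
\begin{lem}
The functor $\pi^*$ is fully faithful.
\end{lem}
\begin{proof}
We must show that $M\to\RG(\Ran(\mc X),M\otimes\oh)$ is an isomorphism for $M\in\D(k)$. Both $M$ and $M\otimes\oh$ are the products of their shifted cohomology objects, so we may assume that $M$ is a vector space.

By (P1), $\RG(\mc X,M'\otimes\oh)=M'\otimes\RG(\mc X,\oh)$ for all $M'\in\D(k)$. Take $M'=M''\otimes\oh(T)$ and pass to the limit over affine schemes $T$ mapping to a prestack $\mc W$. This gives
\[
\RG(\mc X\times\mc W,M''\otimes\oh)=\RG(\mc W,M''\otimes\RG(\mc X,\oh)\otimes\oh).
\]
By induction we obtain the K\"unneth formula
\begin{equation}\label{kunneth}
\RG(\mc X^I,M\otimes\oh)=M\otimes\RG(\mc X,\oh)^{\otimes I}.
\end{equation}
The basepoint makes $I\mapsto\mathrm H^j(\mc X^I,M\otimes\oh)$ a functor on $\fset_*$. By (P2), it is constant with value $M$ for $j=0$. For $j>0$, it is polynomial of degree $\le j$ and vanishes on $\emptyset$. Now apply Lemma~\ref{vanish} to the first quadrant spectral sequence for the limit over $I$. The constant row contributes only $M$, since $\surj$ has a terminal object.
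\end{proof}

\subsubsection{}\label{postnikov}
\begin{cor}
If $F\in\D(\Ran(\mc X))$ has flat cohomology sheaves and they are all constant, then $F$ is constant.
\end{cor}
\begin{proof}
By Lemma~\ref{ff}, constant objects are closed under extensions and colimits. So $\tau^{\ge-n}F\simeq\pi^*M_n$ for a tower $(M_n)$ with $M_n=\tau^{\ge-n}M_{n+1}$. On every affine test scheme, both $F$ and $\pi^*\holim M_n$ are the limit of the $\pi^*M_n$.
\end{proof}

\subsection{Unipotent complexes}

Call an object of $\D(\mc X^I)$ \emph{unipotent} if it lies in the localizing subcategory generated by $\oh$. A \emph{unipotent bundle} is a finite iterated extension of copies of $\oh$.

\subsubsection{}\label{nori}
We recall Nori's construction \cite[Ch.~IV]{no}. By \eqref{kunneth}, $\mathrm H^0(\mc X^I,\oh)=k$. A nonzero map from $\oh$ to a unipotent bundle is a subbundle with unipotent quotient: consider the first step of the filtration which contains its image. By induction on the rank of the source, the kernel, image and cokernel of any map of unipotent bundles are unipotent bundles.

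With the fiber functor at $(x,\dots,x)$, unipotent bundles therefore form the category of finite dimensional representations of a pro-unipotent group scheme $U_I$. By \eqref{kunneth},
\[
\Hom(U_I,\ga)=\mathrm H^1(\mc X^I,\oh)=\mathrm H^1(\mc X,\oh)^{\oplus I}.
\]
Vector bundles are compact by (P1). So filtered colimits of unipotent bundles form the category of all representations of $U_I$.

\subsubsection{}\label{unip}
\begin{prop}
If $F\in\D(\Ran(\mc X))$ and every $F_I$ is unipotent, then $F$ is constant.
\end{prop}
\begin{proof}
By~\ref{nori}, the cohomology sheaves of an object in the thick subcategory generated by $\oh$ are unipotent bundles. By (P1), $F_I$ is a filtered colimit of such objects. So its cohomology sheaves are filtered colimits of unipotent bundles, and in particular they are flat. By Corollary~\ref{postnikov}, we may replace $F$ by one of its cohomology sheaves.

Now $F$ amounts to a vector space $V$ with representations $\rho_I$ of the groups $U_I$, such that $\rho_I\circ(\Delta_\xi)_*=\rho_J$ for each surjection $\xi:I\to J$. It suffices to show that $\rho_I$ is trivial when $|I|\ge3$.

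If it is not, the pro-unipotent group $U_I/\ker\rho_I$ has a nonzero homomorphism $\chi$ to $\ga$. Write $\chi=(c_i)_{i\in I}$ with $c_i\in\mathrm H^1(\mc X,\oh)$. All surjections $\xi:I\to[2]$ induce the same homomorphism $U_{[2]}\to U_I/\ker\rho_I$. Hence $\sum_{\xi(i)=1}c_i$ does not depend on $\xi$. Comparing $\xi^{-1}(1)=\{i,j\}$ with $\xi^{-1}(1)=\{j\}$ gives $c_i=0$ for every $i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{sec-rel}}

Let $E$ be a perfect complex on $S\times\Ran(X)$, or a pseudo-coherent one if $B$ is Noetherian. Regard it as a $B$-module in $\D(\Ran(\mc X))$, and fix $I$. By Proposition~\ref{unip}, it suffices to show that $E_I$ is unipotent.

For $F\in\D(\mc X^I)$, define $\Lambda F$ by the exact triangle
\[
\RG(\mc X^I,F)\otimes_{\RG(\mc X^I,\oh)}\oh\to F\xrightarrow{\eta}\Lambda F.
\]
By (P1), $\Lambda$ is $k$-linear and preserves colimits, its kernel consists of the unipotent objects, and $\Lambda\eta$ is an isomorphism. So $\Lambda$ acts on $B$-modules and commutes with tensor products over $B$. We must show that $Q=\Lambda E_I$ is zero.

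\subsubsection{The fibers}
Let $\mf p\subset B$ be a prime, and let $K$ be an algebraic closure of $\kappa(\mf p)$. Then $E\otimes_BK$ is a pseudo-coherent complex on the Ran space of $X_K$ over $K$. Its cohomology sheaves are vector bundles by Corollary~\ref{formal}(a). They are trivial by Theorem~\ref{sec-field} and Lemma~\ref{ff}. So $E\otimes_BK$ is constant, by Corollary~\ref{postnikov} over $K$. Therefore
\[
Q\otimes_B\kappa(\mf p)=0\quad\text{for all }\mf p.
\]
Over a Noetherian ring, a complex whose derived fibers at all primes vanish is zero \cite[Sect.~2]{ne}. This finishes the proof when $B$ is Noetherian.

\subsubsection{Arbitrary rings}
Now let $B$ be arbitrary and $E$ perfect. We use a compactness argument of the kind found in \cite[Sect.~3]{th}. The object $E_I\in\D(S\times\mc X^I)$ is dualizable, so it is compact by (P1).

The field $\kappa(\mf p)$ is the filtered colimit of the rings $B'=(B/\mf a)[1/f]$, where $\mf a\subset\mf p$ is finitely generated and $f\notin\mf p$. By compactness, the map $E_I\to Q\otimes_BB'$ is zero for one such $B'$. By adjunction, $\eta\otimes_BB'$ is zero. Since $\Lambda$ turns this map into an isomorphism, $Q\otimes_BB'=0$.

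The constructible topology on $\Spec B$ is compact. So there are finitely many rings $B_i=(B/\mf a_i)[1/f_i]$ whose spectra cover $\Spec B$, with $Q\otimes_BB_i=0$. Let $G\subset B$ be a finite set containing all $f_i$ and generators of all $\mf a_i$.

Suppose that $Q\ne0$. For any $g\in B$, either $Q[1/g]$ or the cone of $g:Q\to Q$ is nonzero. Iterating, we find a partition $G=G'\sqcup G''$ such that
\[
Q\otimes_B\on{Kos}(G')[1/G'']\ne0,
\]
where $\on{Kos}$ denotes the Koszul complex. The complex $\on{Kos}(G')[1/G'']$ is bounded, and its cohomology groups are modules over $C=(B/(G'))[1/G'']$. Hence $Q\otimes_BC\ne0$, and in particular $C\ne0$.

A point of $\Spec C$ lies in some $\Spec B_i$. Then $f_i\in G''$, and the chosen generators of $\mf a_i$ lie in $G'$. So $C$ is a $B_i$-algebra, contradicting $Q\otimes_BB_i=0$.\qed

\subsection{Torsors and maps to stacks}\label{stacks}

A map from $S\times\Ran(X)$ to a stack is a compatible system of maps from the schemes $S\times X^I$.

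\begin{cor}
Let $X$ be as in Theorem~\ref{sec-rel}. Then $\on{Maps}(S,\mc Y)\to\on{Maps}(S\times\Ran(X),\mc Y)$ is an equivalence in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $S$ is arbitrary, $\mc Y=BG$ for an affine algebraic $k$-group $G$, and maps are taken over $k$;
\item $S$ is locally Noetherian, and $\mc Y$ is a Noetherian algebraic stack with quasi-affine diagonal.
\end{enumerate}
\end{cor}
\begin{proof}
A $G$-torsor on a $k$-scheme $Z$ is an exact $k$-linear tensor functor from finite dimensional representations of $G$ to vector bundles on $Z$. In case (b), a map $Z\to\mc Y$ is a symmetric monoidal functor, preserving finite colimits, from connective pseudo-coherent complexes on $\mc Y$ to those on $Z$; see \cite[Thm.~1.4 and the variant stated after it]{bhl}. Take $Z=S\times X^I$, pass to the limit over $I$, and apply Theorem~\ref{sec-rel}. Exactness and connectivity are detected by the faithfully flat pullbacks from $S$.
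\end{proof}

\section{Pic-contractibility in positive characteristic}\label{sec-p}

\begin{thm}
Let $X$ be geometrically connected and of finite type over a field $k$ of characteristic $p>0$. Consider $\pi^*:\mathbf{Pic}(S)\to\mathbf{Pic}(S\times\Ran(X))$.
\begin{enumerate}[label=(\roman*)]
\item If $S$ is reduced, then $\pi^*$ is an equivalence.
\item If there is no dominant morphism $X\to\BA^1_k$, then $\pi^*$ is an equivalence for every $S$.
\item If there is such a morphism, then $\pi^*$ is not essentially surjective for $S=\Spec k[\epsilon]/(\epsilon^2)$. Moreover, $\Ran(X)$ carries a geometrically nontrivial $\BZ/p$-torsor and a nontrivial vector bundle of rank two.
\end{enumerate}
\end{thm}

Full faithfulness holds by Corollary~\ref{formal}(c). In (i) and (ii), we may therefore assume that $S=\Spec B$, and we need only show that a given line bundle $L$ is constant.

\subsection{Reduced bases}

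\subsubsection{}\label{inject}
\begin{lem}
Let $B\subset B'$ be $k$-algebras. A vector bundle $E$ on $\Spec B\times\Ran(X)$ which becomes constant over $B'$ is constant.
\end{lem}
\begin{proof}
By Corollary~\ref{formal}(c), we may tensor with $\ol k$ and assume that $k$ is algebraically closed. Choose $x\in X(k)$, and put $E_0=\pi^*(E|_{S\times\{x\}})$ and $H=\mc{H}om(E_0,E)$. Over $B'$ there is an isomorphism $s:E_0\to E$ which is the identity at $x$. Its image in $H\otimes_B(B'/B)$ vanishes at $x$, so it is zero by Corollary~\ref{formal}(b). Thus $s$ is defined over $B$. The same argument applies to $s^{-1}$.
\end{proof}

\subsubsection{Proof of (i)}
A reduced $B$ embeds in a product of algebraically closed fields. By Lemma~\ref{inject}, we may assume that $B$ is such a product. We may then replace $k$ by $\ol k$, and $X$ by $(X_{\ol k})_\red$. Choose $x\in X(k)$. After twisting $L$ by a constant line bundle, we may fix a trivialization of $L$ along $S\times\{x\}$.

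The space $S$ is profinite and its local rings are fields. Over each of these fields, $L$ is trivial by Theorem~\ref{sec-field}(i) and Lemma~\ref{inject}. By finite presentation, each $L_I$ is trivial locally on $S$. Hence it is trivial, because every open cover of $S$ has a finite disjoint refinement.

Let $G(I)$ be the group of units on $S\times X^I$ which equal $1$ along $S\times\{(x,\dots,x)\}$. The normalized trivializations of $L_I$ form a $G(I)$-torsor. The obstruction to choosing them compatibly lies in $\lim^1_IG(I)$. Since $G(\emptyset)$ is trivial, Lemma~\ref{vanish} reduces us to showing that $G$ is polynomial.

Rosenlicht's lemma \cite{r} says that a unit $u$ on a product of two irreducible varieties, over an algebraically closed field, satisfies
\[
u(y,z)\,u(y',z')=u(y,z')\,u(y',z).
\]
This identity extends to connected varieties by following chains of irreducible components. So each element of $G(I)$ is the product of the pullbacks of its restrictions to the coordinate axes. Indeed, $S\times X^I$ is reduced, so this can be checked on geometric points. Thus $G$ has degree $\le1$.\qed

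\subsection{Schemes with only constant functions}

\subsubsection{Proof of (ii)}
The hypothesis says that $\oh(X)$ is integral over $k$. So $\oh(X_{\ol k})$ is integral over $\ol k$. Every function on $(X_{\ol k})_\red$ has a $p$-power which lifts to $X_{\ol k}$, and is therefore constant. By~\ref{formal}, we may assume that $k=\ol k$, that $X$ is reduced, and that $\oh(X)=k$.

Twist $L$ so that it is trivial along $S\times\{x\}$. Let $\mf n\subset B$ be the nilradical. By (i), we can choose a trivialization of $L$ modulo $\mf n$. Its lifts form a compatible system of torsors under the Zariski sheaves $1+\mf n\otimes\oh$ on the schemes $X^I$.

The sheaf $1+\mf n\otimes\oh$ is the filtered union of the sheaves $1+\mf n'\otimes\oh$, for finitely generated ideals $\mf n'\subset\mf n$. Each of these has a finite filtration with graded pieces of the form $M\otimes\oh$. By the K\"unneth formula,
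\[
\mathrm H^1(X^I,M\otimes\oh)=M\otimes\mathrm H^1(X,\oh)^{\oplus I}.
\]
So $I\mapsto\mathrm H^1(X^I,1+\mf n\otimes\oh)$ has degree $\le1$ and vanishes on $\emptyset$. Its limit is zero by Lemma~\ref{vanish}, so each of our torsors is trivial. The remaining obstruction lies in $\lim^1_I\mathrm H^0(X^I,1+\mf n\otimes\oh)$. This group vanishes, because the functor is constant with value $1+\mf n$.\qed

\subsection{Artin--Schreier covers}

\subsubsection{}\label{extend}
A \emph{polynomial of level $N$} is a family $g=(g_m)_{m\le N}$, with $g_m\in\BF_p[t_1,\dots,t_m]$, whose value at a tuple of elements of $\ol\BF_p$ depends only on the set of entries of the tuple. Equivalently, the $g_m$ are compatible with all diagonals. Tao found a nonconstant example of level $3$ for $p\ge5$ \cite[4.1.4]{t}. Frobenius produces examples of every level, by a device familiar from the construction of finite quotients in characteristic $p$ (cf.\ \cite{ko}).

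\begin{lem}
If $g$ is a polynomial of level $N$, then $g^q$ extends to level $N+1$ for some power $q$ of $p$.
\end{lem}
\begin{proof}
Put $n=N+1$, and let $\Delta\subset\BA^n$ be the union of the hyperplanes $t_i=t_j$. Then $g$ defines a symmetric function on $\Delta(\ol\BF_p)$. On each hyperplane, this function is given by a polynomial over $\BF_p$.

Suppose that polynomials $h$ and $h'$ represent $g^q$ on closed subsets $V(\mf a)$ and $V(\mf b)$ of $\Delta$. By the Nullstellensatz, $(h-h')^{q'}=a+b$ for some $p$-power $q'$, with $a\in\mf a$ and $b\in\mf b$. Then
\[
h^{q'}-a=(h')^{q'}+b
\]
represents $g^{qq'}$ on $V(\mf a)\cup V(\mf b)$. By induction on the number of hyperplanes, some power $g^q$ is represented on all of $\Delta$ by a polynomial $h$.

Write $n!=p^ec$ with $p\nmid c$. Let $\tilde h$ be the elementary symmetric function of degree $p^e$ in the $n!$ polynomials obtained from $h$ by permuting the variables. Then $\tilde h$ is symmetric, and on $\Delta$ it equals
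\[
\binom{p^ec}{p^e}g^{qp^e}=c\,g^{qp^e}.
\]
So $c^{-1}\tilde h$ extends $g^{qp^e}$ to level $n$.
\end{proof}

\subsubsection{}\label{as}
\begin{prop}
For every $f\in\BF_p[t]$, the $\BZ/p$-torsor $z^p-z=f$ on $\BA^1_{\BF_p}$ extends to $\Ran(\BA^1_{\BF_p})$.
\end{prop}
\begin{proof}
By Lemma~\ref{extend}, there are polynomials $g^{(N)}$ of level $N$, with $g^{(1)}=f$, such that $g^{(N+1)}$ extends $(g^{(N)})^{q_N}$ for some $p$-power $q_N$. The equations $z^p-z=g^{(N)}_m$ define a compatible system $\mc T_N$ of torsors on the $\BA^m$ with $m\le N$. The map $z\mapsto z^{q_N}$ identifies $\mc T_N$ with the restriction of $\mc T_{N+1}$ to levels $\le N$. So these systems glue to a torsor on the Ran space.
\end{proof}

\subsubsection{Proof of (iii)}
Let $X\to\BA^1_k$ be dominant. Let $F$ be the function field of a component of $(X_{\ol k})_\red$ which dominates $\BA^1_{\ol k}$. Since $F$ is finitely generated over $\ol k(t)$, it contains only finitely many finite separable extensions of $\ol k(t)$. The equations $z^p-z=t^m$ with $p\nmid m$ define infinitely many distinct cyclic extensions. So one of them has no root in $F$. By Proposition~\ref{as}, it gives a $\BZ/p$-torsor $\mc T$ on $\Ran(X)$ which is nontrivial over $\ol k$.

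The $\ga$-torsor induced from $\mc T$ is also nontrivial. Indeed, a trivialization would be a $\BZ/p$-equivariant map $w:\mc T\to\ga$. The function $w^p-w$ descends to $\Ran(X)$, so it is constant by Corollary~\ref{formal}(c). Write it as $b^p-b$ with $b\in\ol k$. Then $w-b$ takes values in $\BZ/p$ and trivializes $\mc T$ over $\ol k$, which is impossible.

Let $L$ be the line bundle on $\Spec k[\epsilon]/(\epsilon^2)\times\Ran(X)$ induced from $\mc T$ by the character $j\mapsto1+j\epsilon$. It is canonically trivial modulo $\epsilon$, and the lifts of this trivialization form the $\ga$-torsor above. If $L$ were constant, it would be trivial. By Corollary~\ref{formal}(c), a scalar multiple of any trivialization would lift the canonical one. So $L$ is not constant.

Finally, the $\ga$-torsor corresponds to a nonsplit extension $0\to\oh\to E\to\oh\to0$ on $\Ran(X)$. If $E$ were trivial, this extension would split by Corollary~\ref{formal}(c).\qed

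\end{document}
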